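\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{que}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title{Sparse maximal knotless graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a maximal knotless graph on five or more vertices has $|E|\geq 2|V|$, and that equality occurs at every order from 12 through 36. At every order from 12 on, we construct a maximal knotless graph with $|E|<\frac{23}{11}|V|$. The previous constants were $\frac74$ and $\frac52$. Our examples come from a $4$-regular maximal knotless graph on twelve vertices, whose existence answers a question of Eakins, Fleming, and Mattman. We also show that, as the order grows, the least value of $|E|/|V|$ tends to a limit strictly greater than two.
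\end{abstract}

\maketitle

\section{Introduction}

A graph is {\em intrinsically knotted (IK)} if each of its embeddings in $\R^3$ contains a knotted cycle. Otherwise it has a knotless embedding and is called {\em nIK}. A nIK graph is {\em maximal knotless}, or {\em maxnik}, if the addition of any missing edge makes it IK. The size of a maximal planar graph is determined by its order, but that of a maxnik graph is not, and one can ask how small it may be. We write $m(n)$ for the least size of a maxnik graph of order $n$.

The corresponding problem for maximal linkless graphs was studied first. Aires~\cite{A} proved the lower bound $2|V|$. Naimi, Pavelescu, and Pavelescu~\cite{NPP} built examples with fewer than $\frac{25}{12}|V|$ edges from Maharry's graph $Q(13,3)$~\cite{Mh}. Maxnik graphs were introduced by Eakins, Fleming, and Mattman~\cite{EFM}, who showed that $m(n)\geq\frac74n$ for $n\geq5$ and that $m(n)<\frac52n$ for infinitely many $n$. They asked for the value of $m(n)$, and whether any maxnik graph is regular without being complete. Since then, Kim and Mattman~\cite{KM} have classified the maxnik graphs of order ten, but we know of no improvement to either general bound. See~\cite{MP} for a recent survey of obstructions to knotless embedding.

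In Section~\ref{sec:Q}, we show that the circulant graph on $\Z_{12}$ with differences $2$ and $3$ is maxnik. It is $4$-regular, which settles the question about regular graphs, and it has no triangles.

Section~\ref{sec:cuts} describes the cuts of size two and three in a maxnik graph. We use this in Section~\ref{sec:bounds} to prove that
\[
2n\ \leq\ m(n)\ \leq\ 2n+3\left\lfloor\frac{n-4}{33}\right\rfloor\ <\ \frac{23}{11}\,n ,
\]
where the lower bound holds for $n\geq5$ and the upper bound for $n\geq12$. In particular, $m(n)=2n$ for $12\leq n\leq36$.

Although the lower bound is sharp, it can be improved for large graphs. In Section~\ref{sec:large}, we use graph minor theory to show that $m(n)\geq(2+\varepsilon)n-3$ for some $\varepsilon>0$ and all $n\geq4$. We conclude that $m(n)/n$ has a limit in the interval $(2,\frac{23}{11}]$. The argument gives no explicit $\varepsilon$, and the value of the limit remains open.

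\section{A regular maxnik graph of order twelve}
\label{sec:Q}

Graphs are finite and simple, and embeddings are piecewise linear. Minors and subdivisions of nIK graphs are nIK. The graph $K_7$ is IK~\cite{CG}, while a graph that becomes planar on deleting at most two vertices is nIK~\cite{BBFFHL,OT}.

Suppose $v$ has degree three in a knotless embedding. The missing edges among its neighbors can be drawn alongside the paths through $v$, and the embedding remains knotless \cite[proof of Lemma~4.1]{EFM}. Doing this and then deleting $v$ is a {\em $Y\nabla$ move}. Thus $Y\nabla$ moves preserve the nIK property.

Let $Q$ be the graph on $\Z_{12}$ in which $i$ is adjacent to $i\pm2$ and $i\pm3$. It has 24 edges. It has no triangle, since no sum of three terms from $\{\pm2,\pm3\}$ is divisible by 12.

\begin{lem}
\label{lem:torus}
The graph $Q$ is nIK.
\end{lem}

\begin{proof}
The map $\Z^2\to\Z_{12}$, $(x,y)\mapsto2x+3y$, is onto, and its kernel $\Lambda$ has basis $(3,2)$, $(3,-2)$. The square grid therefore projects to an embedding of $Q$ in $\R^2/\Lambda$. Identify this torus with the standard torus in $\R^3$ so that the basis vectors become a meridian and a longitude.

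A knotted cycle would have class $(p,q)$ with $p,q$ coprime and $|p|,|q|\geq2$. It would lift to a grid path with displacement $(3(p+q),2(p-q))$, and so have at least $3|p+q|+2|p-q|$ edges. One of $|p+q|$ and $|p-q|$ is at least 5, and the other is at least 1. The cycle would have at least 13 edges, but $Q$ has only 12 vertices.
\end{proof}

For maximality, it helps to rename the vertices. Put
\begin{gather*}
(u_0,u_1,u_2,u_3)=(2,1,8,7),\qquad (v_0,v_1,v_2,v_3)=(10,5,4,11),\\
(w_0,w_1,w_2,w_3)=(0,3,6,9).
\end{gather*}
Then $Q$ consists of the edges $u_iv_j$ for $i\neq j$, the paths $u_iw_iv_i$, and the cycle $w_0w_1w_2w_3$. Without the edges of that cycle, it is a subdivision of $K_{4,4}$.

Given $l\in\{0,1,2,3\}$, we {\em reduce $Q$ at $l$} by deleting the edges $w_lu_l$ and $w_lv_l$, suppressing $w_l$, and making $Y\nabla$ moves at $u_l$ and $v_l$. The result consists of an octahedron with antipodal pairs $\{u_i,v_i\}$, $i\neq l$, a triangle on the remaining $w_i$, and the edges $w_iu_i$ and $w_iv_i$.

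This graph belongs to the Heawood family: in $K_7$, make $\nabla Y$ moves on three triangles that share only a vertex $z$, and then a $Y\nabla$ move at $z$. It is nIK by Lemma~\ref{lem:torus}, so it is $E_9$, the nIK member of that family of order nine. We use the fact that $E_9$ is maxnik \cite[Theorem~2.5]{EFM}, which rests on \cite{GMN,KS}.

\begin{lem}
\label{lem:145}
Joining two vertices of $Q$ that differ by $1$, $4$, or $5$ gives an IK graph.
\end{lem}

\begin{proof}
After a rotation, the new edge joins $3=w_1$ to one of $4=v_2$, $7=u_3$, and $8=u_2$. Reducing at $0$ gives $E_9$ with an additional edge, which is IK. Since each step of the reduction preserves the nIK property, the graph we began with is IK.
\end{proof}

The remaining difference, $6$, calls for linking numbers. We write $\lk$ for the linking number modulo two, and add cycles modulo two. Recall that every embedding of $K_{4,4}$ minus an edge contains disjoint cycles with $\lk=1$~\cite{S}. We also need the $D_4$ lemma of Taniyama and Yasuhara~\cite{TY} and Foisy~\cite{F}. Here a single vertex counts as a path.

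\begin{lem}[\cite{F,TY}]
\label{lem:D4}
In an embedded graph, let $C,C'$ be disjoint cycles and let $D,D'$ be disjoint cycles. Suppose each of $C,C'$ meets each of $D,D'$ in a nonempty path. If $\lk(C,C')=\lk(D,D')=1$, then the embedding contains a knotted cycle.
\end{lem}

Links in embeddings of $E_9$ were studied in~\cite{HNTY}. We need to know that certain links do not occur. Call the antipodal pairs of the octahedron $\{a,a'\}$, $\{b,b'\}$, $\{c,c'\}$, and the corresponding vertices of the triangle $\alpha,\beta,\gamma$.

\begin{lem}
\label{lem:E9}
In a knotless embedding of $E_9$, the cycles $C=a\alpha a'c$ and $C'=b\beta b'c'$ have $\lk(C,C')=0$.
\end{lem}

\begin{proof}
Suppose $\lk(C,C')=1$. The cycle $C$ is the sum of $\alpha ac\gamma$ and $\alpha a'c\gamma$, both disjoint from $C'$. Exchanging $a$ and $a'$ if necessary, we may assume that $R=\alpha ac\gamma$ has $\lk(R,C')=1$.

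The cycle $D=a'bc'b'$ meets $C$ in $a'$ and $C'$ in the path $bc'b'$. The cycles $\alpha\beta\gamma$ and $\alpha ac\gamma\beta$ are disjoint from $D$. They meet $C$ in $\alpha$ and $\alpha ac$, respectively, and both meet $C'$ in $\beta$. By Lemma~\ref{lem:D4}, each has $\lk=0$ with $D$. Their sum is $R$, so $\lk(R,D)=0$. Hence $R'=C'+D=a'b\beta b'$ has $\lk(R,R')=1$.

Now repeat the argument with the roles of $C$ and $C'$ reversed. After possibly exchanging $b$ and $b'$, which changes neither $R$ nor $R'$, we find that $T=\beta bc'\gamma$ and $T'=b'a\alpha a'$ have $\lk(T,T')=1$. But
\[
R\cap T=\gamma,\qquad R\cap T'=\alpha a,\qquad R'\cap T=\beta b,\qquad R'\cap T'=a'b',
\]
so Lemma~\ref{lem:D4} gives a knot, a contradiction.
\end{proof}

\begin{lem}
\label{lem:6}
The graph $Q+w_0w_2$ is IK.
\end{lem}

\begin{proof}
Suppose it has a knotless embedding. For two-element sets $I,J\subset\{0,1,2,3\}$, let $C(I,J)$ be the cycle of the subdivided $K_{4,4}$ whose branch vertices are the $u_i$, $i\in I$, and the $v_j$, $j\in J$. Put
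\[
\lambda(I,J)=\lk\bigl(C(I,J),C(I^c,J^c)\bigr).
\]
Every pair of disjoint cycles in the subdivided $K_{4,4}$ has this form.

Suppose first that $I=\{i,l\}$ and $J=\{i,k\}$, where $i,j,k,l$ are the four indices. The two cycles are $u_iw_iv_iu_lv_k$ and $u_jw_jv_ju_kv_l$. Reducing the embedded $Q$ at $l$ gives a knotless embedding of $E_9$ in which $u_iw_iv_iv_k$ and $u_jw_jv_ju_k$ form the same link. By Lemma~\ref{lem:E9}, $\lambda(I,J)=0$.

From now on, $\{i,j,k\}=\{1,2,3\}$. The only values of $\lambda$ that may be nonzero are the six numbers
\[
x_i=\lambda(\{0,i\},\{j,k\}),\qquad y_i=\lambda(\{0,i\},\{0,i\}).
\]
Two of our cycles that share exactly one $u$ and one $v$ meet in a path. By Lemma~\ref{lem:D4}, then, at most one $x_i$ and at most one $y_i$ is nonzero.

The only pairs among the six that avoid the path $u_0w_0v_0$ are those defining $x_1,x_2,x_3$. Since $K_{4,4}$ minus an edge contains a pair with $\lk=1$, we have $x_i=1$ for some $i$, and then $x_j=x_k=0$. Omitting instead the edge $u_0v_j$ shows that one of $x_j,y_i,y_k$ is nonzero. Omitting $u_0v_k$ shows the same for $x_k,y_i,y_j$. As $y_j$ and $y_k$ are not both nonzero, $y_i=1$.

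The equations $x_i=y_i=1$ say that $\lk(C,C')=\lk(D,D')=1$, where
\begin{align*}
C&=u_0v_ju_iv_k, & D&=u_0w_0v_0u_iw_iv_i,\\
C'&=v_0u_jv_iu_k, & D'&=u_jw_jv_ju_kw_kv_k.
\end{align*}
Whatever the value of $i$, the edge $w_0w_i$ is present. It splits $D$ into $w_0u_0v_iw_i$ and $w_0v_0u_iw_i$. By the symmetry that exchanges the $u$'s with the $v$'s, we may assume that $Z=w_0u_0v_iw_i$ has $\lk(Z,D')=1$.

The cycle $D'$ is the sum of the four cycles $C(\{i,s\},\{0,t\})$ with $s,t\in\{j,k\}$, all disjoint from $Z$. So one of them, $Z'$, has $\lk(Z,Z')=1$. Finally,
\[
Z\cap C=u_0,\qquad Z\cap C'=v_i,\qquad Z'\cap C=u_iv_t,\qquad Z'\cap C'=u_sv_0 .
\]
By Lemma~\ref{lem:D4} the embedding contains a knot, a contradiction.
\end{proof}

\begin{thm}
\label{thm:Q}
The $4$-regular, triangle-free graph $Q$ is maxnik.
\end{thm}

\begin{proof}
Nonadjacent vertices differ by $1$, $4$, $5$, or $6$, up to sign. Apply Lemmas~\ref{lem:torus}, \ref{lem:145}, and~\ref{lem:6}.
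\end{proof}

\begin{rem}
Deleting $w_0w_1$ and $w_1w_2$ from $Q+w_0w_2$ and suppressing $w_1$ leaves a $4$-regular graph of order eleven. This appears to be the graph $G_S$, known to be IK by computer (see~\cite{MP}). Our proof does not use this identification.
\end{rem}

\section{Clique sums and small cuts}
\label{sec:cuts}

An {\em edge sum} of two graphs is formed by identifying an edge of one with an edge of the other, and keeping that edge. We begin by collecting Theorem~2.1 and Lemmas~3.1--3.3 of~\cite{EFM}.

\begin{lem}[\cite{EFM}]
\label{lem:EFM}
\leavevmode
\begin{enumerate}
\item An edge sum of nIK graphs is nIK.
\item A maxnik graph $G$ of order at least three is $2$-connected. If $\{x,y\}$ is a cut, then $xy$ is an edge, and each component of $G-\{x,y\}$ induces, together with $x$ and $y$, a maxnik graph.
\item An edge sum of two maxnik graphs is maxnik if, in at least one of them, the common edge lies in no triangle.
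\end{enumerate}
\end{lem}

By splitting repeatedly along $2$-cuts, we can write a maxnik graph $G$ of order at least three as an iterated edge sum of triangles and $3$-connected maxnik graphs. We call these the {\em pieces} of $G$. The pieces and the edges along which they are glued form a tree under incidence. The quantity
\[
\sigma(G)=|E|-2|V|+3
\]
is additive under edge sums, so it is the sum of its values on the pieces. Note that $\sigma(K_3)=0$ and $\sigma(K_4)=1$.

\begin{lem}
\label{lem:pieces}
In a maxnik graph of order at least four, no two triangular pieces share an edge, and each triangular piece shares an edge with a $3$-connected piece.
\end{lem}

\begin{proof}
If $xya$ and $xyb$ are both pieces, then $\{x,y\}$ separates $a$ from $b$, so $ab$ is not an edge. Adding it gives an iterated edge sum of $K_4$ and the other pieces. This graph is nIK, contrary to maximality. The second claim follows, since a triangular piece is not the whole graph.
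\end{proof}

We turn to $3$-cuts. The gluing argument in the next lemma is essentially that of \cite[Lemma~3.4]{EFM} and \cite[Section~4]{MP}.

\begin{lem}
\label{lem:3sum}
Let $G=G_1\cup G_2$, where $S=V(G_1)\cap V(G_2)$ has three elements. Form $G_i^+$ from $G_i$ by adding a vertex whose neighborhood is $S$. If $G_1^+$ and $G_2^+$ are nIK, then so is the union of $G$ with the triangle on $S$.
\end{lem}

\begin{proof}
Since the added vertex has degree three, we may assume that the edges of the triangle belong to $G_1$ and not to $G_2$. Embed $G_i^+$ knotlessly in $S^3$. Take a small ball about the added vertex, and slide the vertices of $S$ along the three added edges until they reach its boundary. The complementary ball contains $G_i$, which meets the boundary sphere only in $S$. Glue the two complementary balls, matching the copies of $S$.

A cycle contained in one $G_i$ is unknotted. Any other cycle changes sides at an even number of vertices of $S$, hence at exactly two, say $x$ and $y$. If it touches the sphere at the third vertex, push it off. The cycle is then a connected sum of two knots. Each is obtained by closing an $x$--$y$ path in some $G_i$ through the added vertex, and so is trivial.
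\end{proof}

For a set $X$ of vertices, $N(X)$ denotes the set of vertices outside $X$ with a neighbor in $X$.

\begin{lem}
\label{lem:3cut}
Let $G$ be a $3$-connected maxnik graph. Suppose $X\neq\emptyset$, $|N(X)|\leq3$, and $X\cup N(X)\neq V$. Then:
\begin{enumerate}
\item $N(X)$ induces a triangle;
\item if $|X|=2$, then $X\cup N(X)$ induces $K_5$;
\item some vertex of $X\cup N(X)$ has degree other than four.
\end{enumerate}
\end{lem}

\begin{proof}
By $3$-connectivity, $S=N(X)$ has three vertices, each with a neighbor in every component of $G-S$. Put $G_1=G-X$ and $G_2=G[X\cup S]$. Both $G_i^+$ are minors of $G$, so Lemma~\ref{lem:3sum} and maximality give (1). If $|X|=2$, we may instead take $G_2$ to be complete, as $G_2^+$ is then a subgraph of $K_6$. This gives (2).

If (3) fails, then by (1) each vertex of $S$ has exactly one neighbor in $X$. So three edges leave $X$. This is impossible when all degrees in $X$ are even.
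\end{proof}

\section{Bounds on the size of maxnik graphs}
\label{sec:bounds}

We first show that the vertices of degree three are outweighed by their neighbors.

\begin{lem}
\label{lem:count}
Let $G$ be a $3$-connected maxnik graph with $|V|\geq5$. Let $d$ be the number of vertices of degree three, and let $p$ be the sum of $\deg(x)-4$ over the other vertices. Then $p\geq\frac32d$.
\end{lem}

\begin{proof}
If $|V|=5$, then $G=K_5$, so assume $|V|\geq6$. Let $v$ have degree three. By Lemma~\ref{lem:3cut}, its neighbors form a triangle, and $|N(\{u,v\})|\geq4$ for every $u\neq v$. It follows that each neighbor of $v$ has degree at least five, and that no other vertex has the same neighborhood as $v$.

Suppose $x$ has $t\geq1$ neighbors of degree three and $s$ other neighbors. Each of the former is adjacent to a pair of the latter, and these $t$ pairs are distinct. If $t=1$, then $\deg(x)-4\geq1$. If $t\geq2$, then $s\geq3$, and $\deg(x)-4\geq t-1$. In both cases $\deg(x)-4\geq t/2$. Summing over $x$ gives the result.
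\end{proof}

\begin{thm}
\label{thm:lower}
A maxnik graph $G$ with $|V|\geq5$ has $|E|\geq2|V|$. Equality holds exactly when $G$ consists of a $4$-regular maxnik graph with zero or more triangles summed onto distinct edges.
\end{thm}

\begin{proof}
If $G$ is $3$-connected, then $2|E|-4|V|=p-d\geq p/3$ by Lemma~\ref{lem:count}. So $\sigma(G)\geq3$, with equality exactly when $G$ is $4$-regular.

In general, some piece of $G$ has order at least five. Otherwise $G$ is an iterated edge sum of copies of $K_3$ and $K_4$, hence planar. It is then not complete, and it remains nIK when an edge is added. Since $\sigma$ is nonnegative on every piece, $\sigma(G)\geq3$, which is the desired inequality. Equality means that one piece is $4$-regular and the rest are triangles, and Lemma~\ref{lem:pieces} completes the description.
\end{proof}

For the upper bound, we apply the gluing construction of \cite{NPP} and \cite{EFM} to the graph $Q$.

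\begin{thm}
\label{thm:upper}
For every $n\geq12$ there is a maxnik graph of order $n$ and size
\[
2n+3\left\lfloor\frac{n-4}{33}\right\rfloor<\frac{23}{11}\,n .
\]
\end{thm}

\begin{proof}
Let $k=\lfloor(n-4)/33\rfloor+1$, so that $10k+2\leq n\leq33k+3$. Glue $k$ copies of $Q$ along a common edge. The result is triangle-free, with $10k+2$ vertices and $23k+1$ edges. Choose $j=n-10k-2\leq23k+1$ of these edges and sum a triangle onto each. By Theorem~\ref{thm:Q} and Lemma~\ref{lem:EFM}(3), the graph is maxnik at every stage. In the end it has $n$ vertices and $23k+1+2j=2n+3(k-1)$ edges.
\end{proof}

\begin{cor}
For $12\leq n\leq36$, we have $m(n)=2n$.
\end{cor}

\section{Maxnik graphs of large order}
\label{sec:large}

For $Y\subset V$, let $\partial Y$ be the number of edges with exactly one end in $Y$. Our aim is to show that, in a $3$-connected maxnik graph, a proper subset $Y$ consisting of vertices of degree four has $|Y|=O(\partial Y)$. The outline, which is to bound the treewidth by $O(\sqrt{\partial Y})$ and then cut $Y$ into parts with bounded boundary, is borrowed from parameterized algorithms; compare~\cite{BST}. There one looks for a part of the graph to discard, whereas we must find an edge to add.

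By the Graph Minor Theorem~\cite{RS20}, we can fix $h$ so that every IK graph has an IK minor with at most $h$ vertices. We need two more results from graph minor theory.

A {\em wall} is a subdivided rectangular portion of the hexagonal grid. Its {\em height}, {\em bricks}, {\em perimeter}, four {\em corners}, and concentric {\em layers} are as in~\cite{GT}. The {\em central} vertices are the branch vertices at its middle. For a wall $W$ with perimeter $P$ in a graph $H$, the {\em interior} is the component of $H-P$ containing $W-P$. The {\em compass} is the subgraph induced by the interior and $P$. The wall is {\em flat} if its compass does not contain two disjoint paths joining the two pairs of opposite corners.

In a flat wall, a path that starts away from the outer layers and meets $W$ only in its two ends has those ends on a common brick. Otherwise it could be combined with $W$ to give the forbidden paths. This has a standard consequence for subwalls away from the outer layers: the compass of such a subwall meets $W$ only in vertices of that subwall, and disjoint subwalls have disjoint compasses.

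We use the Flat Wall Theorem of Robertson and Seymour~\cite{RS13} in the linear form due to Giannopoulou and Thilikos.

\begin{thm}[{\cite[Theorem~1]{GT}}]
\label{thm:flat}
There is a constant $c$ with the following property. If $H$ has no $K_7$ minor and has treewidth greater than $ct$, then, for some set $A$ of at most $c$ vertices, $H-A$ has a flat wall of height $t$. Its compass $K$ can be made planar by deleting a family of connected vertex sets $X$, each containing no corner and having $|N_K(X)|\leq3$.
\end{thm}

In the language of~\cite{GT}, the sets $X$ are the components that remain when the flaps of the rural division are stripped of their boundary vertices.

The second result is an irrelevant vertex theorem, originating in \cite{RS13,RS22}. We state the special case of \cite[Theorem~23]{BST} with no apex or boundary vertices and with every flap a single edge, so that the wall is automatically homogeneous. See also \cite[Section~3.2]{SST}.

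\begin{thm}[\cite{BST}]
\label{thm:irr}
There are arbitrarily large $r$ with the following property. Let $W$ be a wall of height $r$ in a graph $H$. Suppose that its compass, without the chords of the perimeter, can be drawn in a disk bounded by the perimeter. If $x$ is within distance two of a central vertex of $W$, then every minor of $H$ with at most $h$ vertices is a minor of $H-x$.
\end{thm}

\begin{lem}
\label{lem:tw}
There is a constant $c_1$ with the following property. If $Y$ is a set of vertices of degree four in a $3$-connected maxnik graph $G$, and $b\geq\max(1,\partial Y)$, then $G[Y]$ has treewidth at most $c_1\sqrt b$.
\end{lem}

\begin{proof}
Fix a large $r$ as in Theorem~\ref{thm:irr}, take $c_1$ large in terms of $c$ and $r$, and suppose the bound fails. As $G$ has no $K_7$ minor, Theorem~\ref{thm:flat} gives a flat wall $W$ in $H=G[Y]-A$, with compass $K$. By the choice of $c_1$, it contains more than $b+4c$ disjoint subwalls of height $r+8$ away from its outer layers.

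At most $b+4c$ vertices of $H$ have a neighbor outside $H$. So one subwall, $W_1$, has no such vertex in its compass. Obtain $W_2,\dots,W_5$ from $W_1$ by removing one layer at a time, and let $P_j$ be the perimeter of $W_j$. These walls have the same compasses in $G$ as in $H$.

We claim that the compass of $W_5$ is planar. If not, it meets one of the sets $X$ of Theorem~\ref{thm:flat}. Should $X$ miss $P_j$ for some $j\leq4$, it would lie in the interior of $W_j$. Then $N_G(X)=N_K(X)$, and all vertices of $X\cup N_G(X)$ have degree four, contrary to Lemma~\ref{lem:3cut}(3). So $X$ meets each of $P_1,\dots,P_4$. One of these disjoint cycles avoids $N_K(X)$ and therefore lies in $X$. There are four disjoint paths from that cycle to the corners of $W$: follow two rows out to the left and right sides of $W$, and then follow the sides. Each path must meet $N_K(X)$, which is impossible.

Since the interior of $W_5$ is connected, it lies on one side of $P_5$ in a planar drawing of the compass. Thus we have a drawing in a disk as in Theorem~\ref{thm:irr}. Let $v$ be a central vertex, and let $u$ be $v$ or a neighbor of $v$. Suppose two neighbors $x,y$ of $u$ are consecutive in the rotation at $u$ but not adjacent. We can draw $xy$ in the disk. By Theorem~\ref{thm:irr}, each minor of $G+xy$ with at most $h$ vertices is a minor of $G-x$. So $G+xy$ is nIK, a contradiction.

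Hence the four neighbors of each such $u$ form a cycle. Let $x_1x_2x_3x_4$ be the cycle for $v$, and let $y_i$ be the neighbor of $x_i$ other than $v,x_{i-1},x_{i+1}$. Then $y_i$ is adjacent to two of those three vertices. If no $y_i$ is adjacent to $v$, all the $y_i$ coincide and $G$ is the octahedron. Otherwise, say $y_1=x_3$. This forces $y_2=x_4$ and $G=K_5$. Neither graph contains $W$.
\end{proof}

We next rule out long, thin regions of vertices of degree four, using folios as in~\cite{RS13}. Let $F$ be a graph with $k$ distinct labeled roots. A {\em rooted minor} of $F$ is a minor formed without deleting a root or merging two roots. The {\em folio} of $F$ is the set of isomorphism types of its rooted minors with at most $h+k$ vertices. For each $k$ there are finitely many folios.

\begin{lem}
\label{lem:folio}
Suppose $F$ and $F'$ have the same roots and the same folio, and each meets a graph $R$ only in roots. If $F\cup R$ is nIK, then so is $F'\cup R$.
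\end{lem}

\begin{proof}
Otherwise, take the branch sets of an IK minor of $F'\cup R$ with at most $h$ vertices. Contract each branch set that lies in $F'$ and has no root to a single vertex. Contract the parts in $F'$ of the other branch sets onto their roots, and delete the unused vertices of $F'$ that are not roots. This gives a member $F''$ of the folio such that $F''\cup R$ is IK. But $F''\cup R$ is a minor of $F\cup R$.
\end{proof}

A {\em zigzag} of length $L$ is a sequence of distinct vertices $z_1,\dots,z_L$ such that $z_i$ and $z_j$ are adjacent whenever $1\leq|i-j|\leq2$, and $z_3,\dots,z_{L-2}$ have no other neighbors.

\begin{lem}
\label{lem:zigzag}
For some $L\geq7$, no maxnik graph has a zigzag of length $L$.
\end{lem}

\begin{proof}
Let $Z_L$ be the graph formed by the edges in the definition, with roots $z_1,z_2,z_{L-1},z_L$. It is a rooted minor of $Z_{L+2}$. So we can choose $L\geq7$ for which the two have the same folio.

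Suppose a nIK graph $G$ has a zigzag of this length. By Lemma~\ref{lem:folio}, the graph remains nIK when the zigzag is replaced by the longer one
\[
z_1,z_2,p,q,s,z_4,z_5,\dots,z_L .
\]
Delete the edges $z_2p$ and $qs$, contract $s$ into $z_5$, and subdivide $pq$ with a vertex named $z_3$. Now $p$ has neighbors $z_1,z_3,z_5$, and $q$ has neighbors $z_2,z_3,z_4$. Making $Y\nabla$ moves at $p$ and $q$ produces $G+z_1z_5$. Thus $G$ is not maxnik.
\end{proof}

A {\em separation} is a pair $(A,B)$ with $A\cup B=V$ and no edge between $A\setminus B$ and $B\setminus A$. Its {\em order} is $|A\cap B|$. We write $(A,B)\leq(A',B')$ if $A\subset A'$ and $B\supset B'$. A {\em $k$-chain} of length $N$ is a sequence of separations $(A_i,B_i)$, $1\leq i\leq N$, of order at most $k$, such that $A_i\cap B_{i+1}=\emptyset$ for $i<N$, the sets $A_1$ and $B_N$ are nonempty, and all vertices of $A_N$ have degree four. Such a sequence is increasing.

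\begin{lem}
\label{lem:chain}
For each $k$, the $k$-chains in $3$-connected maxnik graphs have bounded length.
\end{lem}

\begin{proof}
Let $k$ be the least value for which this fails. There are no $0$-chains, so $k\geq1$. Write $S_i=A_i\cap B_i$.

For every $N$, there is a $k$-chain of length $N$ with $k$ disjoint paths $P_1,\dots,P_k$ from $S_1$ to $S_N$ in $G[B_1\cap A_N]$. Indeed, when these paths do not exist, Menger's theorem gives a separation of order less than $k$ between the first and last terms. If that always happened, dividing long $k$-chains into blocks of length $N$ would produce arbitrarily long $(k-1)$-chains.

Call a separation $(A,B)$ {\em tight} if it has order $k$ and lies between the first and last terms. Each path meets $A\cap B$ exactly once, passing there from $A$ to $B$. We take these $k$ vertices as the roots of $G[A]$. Contracting along the paths shows that the folio of $G[A]$ can only grow as the separation increases. Take $N$ large and pass to a block of consecutive terms. We may then assume that the chain has length $L+3$, with $L$ as in Lemma~\ref{lem:zigzag}, and that all tight separations give the same folio.

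In $G[B_{L+1}\cap A_{L+3}]$, the component that meets $P_1$ must meet another of the paths. Otherwise the vertices of $P_1$ in $S_{L+1}$ and $S_{L+3}$ would separate its vertex in $S_{L+2}$ from $A_1$. So, after renumbering, this subgraph contains a path from $P_1$ to $P_2$ whose interior avoids all the $P_i$.

Let $(A,B)\leq(A_{L+1},B_{L+1})$ be tight, with roots $x\in P_1$ and $y\in P_2$. The path just found shows that $G[A]+xy$ is a rooted minor of $G[A_{L+3}]$. Therefore $G[A]+xy$ has the same folio as $G[A]$. By Lemma~\ref{lem:folio} and maximality,
\begin{equation}
\label{eq:adj}
\text{the roots of $(A,B)$ on $P_1$ and $P_2$ are adjacent.}
\end{equation}

If a root $x$ has just one neighbor $x'$ in $B\setminus A$, we can {\em advance} it, passing to the separation $(A\cup\{x'\},B\setminus\{x\})$ of the same order. Here $x'$ is the successor of $x$ on its path. If $(A,B)\leq(A_i,B_i)$, the new separation is at most $(A_{i+1},B_{i+1})$. There is a symmetric operation in the backward direction.

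The root of $(A_3,B_3)$ on $P_1$ has degree four and, by~\eqref{eq:adj}, a neighbor in $S_3$. So on one of the two sides it has just one neighbor. Moving it backward once if necessary, we obtain a tight separation between the second and third terms whose root $z_1$ on $P_1$ can advance. Let $z_2$ be its root on $P_2$, and advance $z_1$ to $z_3$.

By~\eqref{eq:adj}, $z_2$ is adjacent to $z_1$ and $z_3$. Its other two neighbors are its predecessor and its successor $z_4$ on $P_2$. So we can advance $z_2$ to $z_4$. Now the neighbors of $z_3$ are $z_1,z_2,z_4$, and its successor $z_5$, so we can advance $z_3$. Continuing in this way for a total of $L-2$ advances, we stay within the range of~\eqref{eq:adj} and obtain a zigzag of length $L$. This contradicts Lemma~\ref{lem:zigzag}.
\end{proof}

\begin{prop}
\label{prop:iso}
There is a constant $c_2$ such that $|Y|\leq c_2\,\partial Y$ whenever $Y\neq V$ is a set of vertices of degree four in a $3$-connected maxnik graph.
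\end{prop}

\begin{proof}
In a graph of treewidth $w$ with nonnegative vertex weights, one can delete at most $10(w+1)$ vertices so that each remaining component has at most a tenth of the total weight. (Root a tree decomposition. Repeatedly delete a lowest bag whose subtree carries more than that weight, and set the subtree aside.)

Weight each vertex of $Y$ by its number of neighbors outside $Y$. By Lemma~\ref{lem:tw}, there is a positive integer $k$ for which the following holds.
\begin{itemize}
\item[$(*)$] If $b\geq\max(k,\partial Y)$, there is a set $S\subset Y$ with $|S|\leq b^{2/3}/160$ such that each component of $G[Y]-S$ sends at most $b/10$ edges to $V\setminus Y$.
\end{itemize}

We first bound $|Y|$ when $\partial Y\leq k$. Let $Z(Y)$ be the set of vertices of $Y$ with a neighbor outside $Y$, and apply $(*)$ with $b=k$. Each component $X$ of $G[Y]-S-Z(Y)$ has $\partial X\leq4|S|+4k/10\leq k$. We deleted at most $2k$ vertices, and each component is adjacent to one of them. So there are at most $8k$ components, and if $|Y|>2k$ one has at least $(|Y|-2k)/(8k)$ vertices.

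If $Y$ is large enough in terms of $N$, repeating this step gives nonempty sets $X_1\subset\dots\subset X_N=Y$ with $\partial X_i\leq k$ and $X_i\cap Z(X_{i+1})=\emptyset$. The separations $\bigl(X_i,(V\setminus X_i)\cup Z(X_i)\bigr)$ form a $k$-chain. By Lemma~\ref{lem:chain}, there is therefore a constant $c_2\geq1$ with $|Y|\leq c_2/2$ whenever $\partial Y\leq k$.

For nonempty $Y$, we now show by induction on $b=\partial Y\geq1$ that
\[
|Y|\leq c_2\bigl(b-\tfrac12b^{2/3}\bigr).
\]
This holds for $b\leq k$. For $b>k$, take $S$ from $(*)$, let $Y_i$ be the components of $G[Y]-S$, and put $b_i=\partial Y_i$. Then $\sum b_i\leq b+4|S|$ and $1\leq b_i\leq b/10+4|S|\leq b/8$. In particular, $\frac12b_i^{2/3}\geq b_ib^{-1/3}$. Hence
\begin{align*}
|Y|&\leq|S|+c_2(b+4|S|)(1-b^{-1/3})\\
&\leq c_2\bigl(b+5|S|-b^{2/3}\bigr)\leq c_2\bigl(b-\tfrac12b^{2/3}\bigr).\qedhere
\end{align*}
\end{proof}

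\begin{thm}
\label{thm:eps}
There is an $\varepsilon>0$ such that every maxnik graph with $|V|\geq4$ has $|E|\geq(2+\varepsilon)|V|-3$.
\end{thm}

\begin{proof}
Suppose first that $G$ is $3$-connected with $|V|\geq5$. Let $p,d$ be as in Lemma~\ref{lem:count}, and put $x=|E|-2|V|$. From $2x=p-d$ and $p\geq\frac32d$ we get $p\leq6x$ and $d\leq4x$. So there are at most $10x$ vertices of degree other than four, and their degrees sum to at most $5p+3d\leq42x$.

Apply Proposition~\ref{prop:iso} to the vertices of degree four, omitting one if $G$ is $4$-regular. This gives $|V|\leq10x+1+c_2(42x+4)$. As $\sigma(G)=x+3$, there is a constant $c_3\geq4$ with $|V|\leq c_3\,\sigma(G)$. The same inequality holds for $K_4$.

For general $G$, let $G_i$ be the $3$-connected pieces, with orders $n_i$ and sizes $m_i\leq2n_i+\sigma(G_i)$. By Lemma~\ref{lem:pieces}, there are at most $\sum m_i$ triangular pieces, each with at most one vertex outside the $G_i$. Therefore
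\[
|V|\leq\sum(n_i+m_i)\leq(3c_3+1)\sum\sigma(G_i)=(3c_3+1)\,\sigma(G),
\]
and we may take $\varepsilon=1/(3c_3+1)$.
\end{proof}

\begin{cor}
Only finitely many maxnik graphs have $|E|=2|V|$. In particular, only finitely many are $4$-regular.
\end{cor}

\begin{cor}
The limit $\rho=\lim_{n\to\infty}m(n)/n$ exists, and $2<\rho\leq\frac{23}{11}$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:EFM}(3), summing two maxnik graphs onto disjoint edges of $Q$ gives a maxnik graph. So $m(a+b+8)\leq m(a)+m(b)+22$ for $a,b\geq3$. This says that $m(n-8)+22$ is subadditive for $n\geq11$, and the limit exists by Fekete's lemma. The bounds come from Theorems~\ref{thm:eps} and~\ref{thm:upper}.
\end{proof}

Applied to a triangle-free $4$-regular maxnik graph of order $n$, the construction of Theorem~\ref{thm:upper} gives $\rho\leq2+\frac1{n-1}$. This leads to a final question.

\begin{que}
Is there a triangle-free $4$-regular maxnik graph with more than twelve vertices? Is $\rho=\frac{23}{11}$?
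\end{que}

\end{document}
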